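# Exact and asymptotically optimal multiple testing for diagnostic accuracy studies with co-primary endpoints

Claude

*Autonomous unpublished manuscript*

## Abstract

Westphal, Zapf and Brannath proposed a maxT test for evaluating several diagnostic models with sensitivity and specificity as co-primary endpoints. They proved asymptotic control of the family-wise error rate (FWER) for a fixed distribution and a fixed number of models, under a no-tie assumption. We construct a step-down test that controls the FWER for every sample size, every number of models and every distribution. This guarantee has no asymptotic cost: the critical value is asymptotically at most theirs whenever their assumption holds. At every distribution of full support, tied or not, no uniformly valid test can have a smaller limiting critical value. The test remains efficient when the number $S$ of models grows, provided that $\log S$ and the number of models near both thresholds are $o(\sqrt n)$. The condition on $S$ cannot be relaxed. We also settle the status of the original test. It is pointwise valid without the no-tie assumption, but it is not uniformly valid for any $S\ge2$. At nominal level 2.5%, its asymptotic size can exceed 16%.

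## 1 Introduction

The development of a diagnostic model rarely ends with a clear winner. It is therefore attractive to take several candidates into the confirmatory study and to adjust for multiplicity there. A candidate succeeds only if its sensitivity and its specificity both exceed prespecified thresholds. Each null hypothesis is thus a union (Berger, 1982), and the correct adjustment depends on which endpoint is deficient in each model.

Westphal, Zapf and Brannath (2022), henceforth WZB, estimate the deficient endpoints and insert them into the maxT approach of Hothorn, Bretz and Westfall (2008). Their main result is asymptotic strong FWER control. It has two kinds of restriction.

1. **Parameter configurations.** The distribution is fixed, and the proof assumes that no model has equal margins over the two thresholds.
2. **Sample size.** The number of models is fixed while the sample size tends to infinity. Their simulations show error rates near 14% at nominal level 2.5% in small samples.

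Westphal and Zapf (2024) compare this test by simulation with Bonferroni, bootstrap and Bayesian alternatives. Related max-min tests are used for drug combinations (Hung, Chi and Lipicky, 1993; Buchheister and Lehmacher, 2006).

The general theory of maxima has meanwhile advanced considerably (Chernozhukov, Chetverikov and Kato, 2013; Gao and Zhang, 2026; Chernozhukov et al., 2026). Closest to our work is Su (2026). For $d$ bounded means, he constructs two-sided simultaneous intervals with finite-sample coverage, and he shows that Gaussian widths are attainable exactly when $\log d=o(\sqrt n)$. Such intervals give a valid but inefficient test of co-primary hypotheses, because they cover all $2S$ parameters from both sides. For one model at level 2.5%, the resulting limiting critical value is about 2.50 instead of 1.96. Bonferroni's method with exact binomial tests is also valid, but it ignores the similarity of the models.

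Our goal is a test that has both finite-sample validity and the smallest possible limiting critical value. Section 2 constructs it and states the main theorem. Section 3 concerns its use. Section 4 gives matching lower bounds and the results on the WZB test. Section 5 discusses limitations, and the appendix contains the proofs.

## 2 Statistical model

### 2.1 Prerequisites

We apply $S$ fixed models to $n_1\ge1$ diseased subjects (group $g=1$) and $n_0\ge1$ healthy subjects (group $g=0$). Random group sizes are handled by conditioning on them. Subject $i$ yields a *pattern* $Q_i\in\{0,1\}^S$, where $Q_{im}=1$ if model $m$ classifies the subject correctly. The patterns are independent, with law $P_g$ in group $g$. Nothing is assumed about $P=(P_1,P_0)$.

An *endpoint* is a pair $e=(m,g)$. Its success probability is $p_e$, so that $p_{m,1}=\mathrm{Se}_m$ and $p_{m,0}=\mathrm{Sp}_m$. Its sample proportion is $\hat p_e$. The thresholds are $\theta_1=\mathrm{Se}_0$ and $\theta_0=\mathrm{Sp}_0$, both in $(0,1)$. Put
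$$
s_g=\sqrt{n_g\theta_g(1-\theta_g)},\qquad s=\min(s_1,s_0).
$$
The score and Wald statistics are
$$
Z_e=\frac{n_g(\hat p_e-\theta_g)}{s_g},\qquad
T_e=\frac{\hat p_e-\theta_g}{\sqrt{\hat p_e(1-\hat p_e)/n_g}}.
$$
We write $\mu_e=\mathbb EZ_e$, $Z_m=\min_g Z_{m,g}$ and $T_m=\min_gT_{m,g}$. In limit statements the thresholds are fixed and $n=\min(n_1,n_0)\to\infty$, so that $s\asymp\sqrt n$.

### 2.2 Study goal

The hypotheses are
$$
H_m:\quad p_{m,1}\le\theta_1\ \text{ or }\ p_{m,0}\le\theta_0,\qquad m=1,\dots,S.
$$
Let $\mathrm{FWER}_P$ be the probability of rejecting a true $H_m$. Fix $\alpha\in(0,1/2)$ and write $z_\alpha=\Phi^{-1}(1-\alpha)$. A test is

- *exact* if $\mathrm{FWER}_P\le\alpha$ for all $P$ and all sample sizes;
- *uniformly valid* if $\limsup_n\sup_P\mathrm{FWER}_P\le\alpha$;
- *pointwise valid* if $\limsup_n\mathrm{FWER}_P\le\alpha$ for each $P$.

A *configuration* is a set $J$ containing at most one endpoint of each model. Let $R$ be the correlation matrix of the nondegenerate $Z_e$, and let $G\sim\mathcal N(0,R)$. Define the Gaussian critical value $c(J)$ by
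$$
\mathbb P\Big(\max_{e\in J}G_e>c(J)\Big)=\alpha,\qquad c(\emptyset)=0 .
$$
We write $c_{\hat R}(J)$ for its version with estimated correlations.

The WZB test forms the configuration $\hat J$ that contains, for each model, the endpoint with the smaller value of $\hat p_e-\theta_g$. It rejects $H_m$ if $T_m>c_{\hat R}(\hat J)$. WZB prove pointwise validity for fixed $S$ and limiting prevalence $\varrho=\lim n_1/(n_1+n_0)\in(0,1)$, assuming
$$
p_{m,1}-\theta_1\ne p_{m,0}-\theta_0\quad\text{for all }m. \tag{1}
$$
Their slight regularization of the estimates affects none of the limits below.

### 2.3 Parameter estimation

We replace the estimated critical value by an upper confidence bound for the true finite-sample critical value. Following Berger and Boos (1994), we reserve a small part $\beta$ of the level for this purpose. Set
$$
\beta=\frac{\alpha}{2+s},\qquad L=\log\frac{16S}{\beta},\qquad
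\tau=\sqrt{2L}+\frac{2L}{s},\qquad h=10\sqrt{\frac Ls}.
$$
For a nonempty configuration $J$ we use two bounds. Starred probabilities and expectations are conditional on the data.

**The pattern bound.** If pattern $q$ occurs $j$ times in group $g$, let
$$
\underline\pi_{g,q}=\inf\{\pi\in(0,1]:\ \mathbb P(\mathrm{Bin}(n_g,\pi)\ge j)>\beta\pi/4\}.
$$
This is zero if $j=0$. Otherwise it is smaller than $j/n_g$, because $j$ is a median of $\mathrm{Bin}(n_g,j/n_g)$. For $e=(m,g)$ put
$$
\varepsilon_g=1-\sum_q\underline\pi_{g,q}>0,\qquad
\underline p_e=\sum_{q:\,q_m=1}\underline\pi_{g,q},\qquad
f_e=\min\Big\{1,\frac{\theta_g-\underline p_e}{\varepsilon_g}\Big\}.
$$
If $\underline p_e>\theta_g$ for some $e\in J$, set $\hat c_1(J)=0$. Otherwise consider an artificial study with the same group sizes, generated in two stages.

1. Each subject in group $g$ independently receives pattern $q$ with probability $\underline\pi_{g,q}$, and is left blank with probability $\varepsilon_g$. Let $\mathcal F$ denote the outcome of this stage.
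2. For $e\in J$, the blank entries are filled with independent Bernoulli$(f_e)$ variables.

With $\tilde Z_e$ the resulting score statistics, define
$$
\bar F_J(c)=\mathbb E^*\min\Big\{1,\sum_{e\in J}\mathbb P^*(\tilde Z_e>c\mid\mathcal F)\Big\},\qquad
\hat c_1(J)=\min\{c\ge0:\bar F_J(c)\le\alpha-\beta\}.
$$
The union bound is thus applied only to the part of the distribution that the data leave undetermined. The artificial success probabilities are at most $\theta_g$, so
$$
\bar F_J(c)\le\sum_{(m,g)\in J}\mathbb P\big(\mathrm{Bin}(n_g,\theta_g)>n_g\theta_g+cs_g\big). \tag{2}
$$

**The bootstrap bound.** Let $\chi_i$ be independent uniform random signs. Put $\hat W_{m,g}=s_g^{-1}\sum_i\chi_i(Q_{im}-\hat p_{m,g})$, where the sum is over group $g$. If $h<\alpha$, let
$$
\hat c_2(J)=h+\min\Big\{x:\ \mathbb P^*\Big(\max_{e\in J}\hat W_e>x\Big)\le\alpha-h\Big\}.
$$
Otherwise let $\hat c_2(J)=\infty$.

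Finally, set $\hat c(J)=\min\{\hat c_1(J),\hat c_2(J)\}$ and $\hat c(\emptyset)=0$.

### 2.4 Statistical inference

Our test maximizes over all configurations that the data have not yet excluded.

1. Let $\mathcal N_0$ contain both endpoints of every model with $Z_m\ge-4\tau$.
2. For $i=1,2,\dots$, compute
$$
\hat c^{(i)}=\max\{\hat c(J):J\subset\mathcal N_{i-1}\text{ a configuration}\},\qquad
\mathcal N_i=\{e\in\mathcal N_{i-1}:Z_e\le\hat c^{(i)}\}.
$$
3. The values $\hat c^{(i)}$ are nonincreasing and eventually equal some $\hat c\ge0$. Reject $H_m$ if $Z_m>\hat c$.

This scheme combines ideas from partitioning (Finner and Strassburger, 2002), step-down testing (Romano and Wolf, 2005) and preliminary screening (Romano, Shaikh and Wolf, 2014).

Its benchmark involves only the endpoints near the boundary of a null hypothesis:
$$
B=\{(m,g):|\mu_{m,g}|\le10\tau,\ \mu_{m,1-g}\ge-10\tau\},\qquad
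c^*=\max\{c(J):J\subset B\text{ a configuration}\}.
$$
Let $k$ be the number of models with both endpoints in $B$. For fixed $S$ and $P$, the set $B$ eventually equals
$$
B_0=\{(m,g):p_{m,g}=\theta_g,\ p_{m,1-g}\ge\theta_{1-g}\},
$$
and we write $c^*_P$ for the corresponding value of $c^*$.

**Theorem 1.**

(a) *For all $S$, all sample sizes, all thresholds and all $P$, the test satisfies $\mathrm{FWER}_P\le\alpha$.*

(b) *Let $r=\sqrt{(L+k)/s}$ and suppose that $r\le\alpha/260$. With probability at least $1-\beta$,*
$$
\hat c\le c^*+C_\alpha r ,
$$
*and every $H_m$ with $T_m>c^*+C_\alpha r$ is rejected. The constant $C_\alpha$ depends only on $\alpha$. In particular, the excess over $c^*$ vanishes if $\log S+k=o(\sqrt n)$.*

(c) *If only the pattern bound is used, (a) still holds, and for fixed $S$ we have $\hat c\le c^*+o_{\mathbb P}(1)$ uniformly in $P$.*

To compare with WZB, fix $S$ and let $P_n\to P$, where $P$ satisfies (1). This includes local alternatives. Then $B\subset B_0$ eventually, and $B_0\subset\hat J$ with probability tending to one. Hence
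$$
\hat c\le c_{\hat R}(\hat J)+o_{\mathbb P}(1).
$$
The critical value can be strictly smaller in the limit, since clearly adequate and clearly inadequate models do not contribute to $c^*$.

## 3 Practical aspects

The two bounds play different roles. The pattern bound is defined at every sample size and uses no normal approximation. By (2), it is never worse than the binomial Bonferroni bound for a common score threshold at level $\alpha-\beta$. By Theorem 1(c), it suffices for efficiency in the setting of WZB. The bootstrap bound establishes the full range of $S$, but its constants are far too large for realistic studies.

The function $\bar F_J$ is a finite sum. If it is simulated instead, the Monte Carlo error must be charged to the level. The maximization over configurations may take time exponential in the number of models that remain undecided.

If uniform validity is enough, there is a simpler repair of the WZB test for fixed $S$: run the scheme of Section 2.4 with $c_{\hat R}(J)$ in place of $\hat c(J)$. This is justified in Appendix A.3.

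## 4 Least favorable parameter configurations

### 4.1 Lower bounds

Neither the benchmark nor the range of $S$ in Theorem 1 can be improved.

**Theorem 2.**

(a) *Fix $S$ and a distribution $P$ under which every pattern has positive probability in both groups and $B_0\ne\emptyset$. Suppose that a uniformly valid test rejects all $H_m$ with $T_m>c$, with $P$-probability tending to one. Then $c\ge c_P^*$.*

(b) *Suppose that $(\log S)/s\to\gamma\in(0,\infty)$. There are distributions $P_n$ under which all $H_m$ are true, $k=0$, and*
$$
\liminf_n\ \mathbb P\Big(\max_mT_m>c^*+\gamma/20\Big)>\alpha .
$$

By (b), no valid test can reject everything above $c^*+o(1)$ with probability tending to one once $\log S$ is of order $\sqrt n$. Duplicating models carries the example over to larger $S$.

### 4.2 The test of Westphal, Zapf and Brannath

**Theorem 3.** *For any thresholds, the WZB test has the following properties.*

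(a) *It is pointwise valid for every fixed $S$, without assumption (1) and without a condition on the prevalence.*

(b) *For every $S\ge2$ and $\varrho\in(0,1)$,*
$$
a(S,\varrho):=\liminf_n\sup_P\mathrm{FWER}_P>\alpha .
$$

(c) *We have $\sup_{S,\varrho}a(S,\varrho)\ge1-\Phi(z_\alpha/2)$. For $\alpha=0.025$, this exceeds $0.16$.*

The difference between (a) and (b) comes from models that lie on both thresholds. At such a parameter, the smallest critical value among the maximal configurations in $B_0$ already gives validity. Nearby parameters, which cannot be reliably distinguished from it, require the largest.

## 5 Discussion

### 5.1 Summary

Exact FWER control for co-primary endpoints is compatible with full asymptotic use of the correlation between models. The optimal limiting critical value is the maximum over the configurations on the boundary of the null hypotheses. Estimating a single configuration gives pointwise validity only.

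### 5.2 Limitations

We do not claim that the remainder $r$ is optimal. For two-sided intervals, Su (2026) obtains the smaller order $\log(nd)/\sqrt n$, with uncalibrated constants. Our efficiency bound for growing $S$ requires $k=o(\sqrt n)$, and we do not know whether this is necessary. Validity needs no such condition.

Theorem 3(c) is a lower bound on the worst case, approached with many similar models and low prevalence. We have not studied finite-sample power numerically.

### 5.3 Extensions

Natural next steps are more than two subpopulations, comparison with an estimated rather than a fixed standard, and computational shortcuts for the maximization over configurations.

## Appendix A: Technical details

### A.1 Gaussian comparison

We need a comparison of one-sided maxima with an explicit constant. Its order agrees with the quantile shift obtained by Su (2026), but the proof does not use that result. For a vector $x$, let $\max x$ be its largest coordinate and $\operatorname{osc}x=\max x-\min x$.

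**Lemma 1.** *Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. centered vectors in $\mathbb R^d$, $d\ge2$, with finitely many values and $\operatorname{osc}\xi\le\omega$. Put $V_n=\sum_{i\le n}\xi_i$, and let $G_t\sim\mathcal N(0,t\operatorname{cov}\xi)$. For all $n\ge1$ and $x\in\mathbb R^d$,*
$$
|\mathbb E\max(x+V_n)-\mathbb E\max(x+G_n)|\le5\omega\log d .
$$

*Proof.* Let $\ell(y)=\log\sum_je^{y_j}$ and $F_t(z)=\mathbb E\ell(z+G_t)$. We bound the Taylor remainder of $F_t$ by log-concavity and then absorb it by reweighting the coordinates.

*Step 1: the remainder.* Fix $t$ and $z$. Let $p=\nabla\ell(z+G_t)$ and $w=w(z)=\mathbb Ep=\nabla F_t(z)$. Both are positive probability vectors. The Hessian of $F_t$ at $z$ is $\operatorname{diag}(w)A$, where
$$
A=I-K,\qquad K_{jl}=\mathbb E(p_jp_l)/w_j .
$$
The matrix $K$ is stochastic. For the inner product $\langle u,v\rangle=\sum_jw_ju_jv_j$, with norm $\|\cdot\|$, it is self-adjoint and positive semidefinite. Thus
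$$
0\preceq A\preceq I,\qquad \langle\mathbf 1,Au\rangle=0,\qquad\|Au\|_\infty\le\operatorname{osc}u .
$$

Each $\partial_j\ell(y)=e^{y_j-\ell(y)}$ is log-concave. Convolution with a Gaussian measure preserves log-concavity (Prékopa, 1973), so each $w_j(\cdot)$ is log-concave. Hence $w_j(z+u\zeta)\le w_je^{u(A\zeta)_j}$.

For $\operatorname{osc}\zeta\le1/2$ and $u\in[0,1]$, it follows that
$$
b_j(u):=w_j(z+u\zeta)-w_j-uw_j(A\zeta)_j\le\tfrac12e^{1/2}u^2w_j(A\zeta)_j^2 .
$$
Since $\sum_jb_j(u)=0$, we have $|\sum_j\zeta_jb_j(u)|\le\operatorname{osc}(\zeta)\sum_jb_j(u)_+$. Integrating over $u$ and using $e^{1/2}/12<0.138$ gives
$$
\big|F_t(z+\zeta)-F_t(z)-\langle\mathbf 1,\zeta\rangle-\tfrac12\langle\zeta,A\zeta\rangle\big|\le0.138\,\|A\zeta\|^2. \tag{3}
$$

*Step 2: absorbing the remainder.* Put
$$
a=A\xi,\qquad\lambda=\log\sum_jw_je^{a_j/2},\qquad
D=F_t(z)+\langle\mathbf 1,\xi\rangle+\tfrac12\langle\xi,A\xi\rangle .
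$$
By the heat equation, $\mathbb ED=F_t(z)+\partial_tF_t(z)$. If $\omega\le1/2$, then $\langle\mathbf 1,a\rangle=0$ and $\|a\|_\infty\le1/2$ give
$$
\lambda\le\tfrac18e^{1/4}\|a\|^2\le0.161\|a\|^2 .
$$
For $\zeta=\xi\pm a/2$ we have $\langle\mathbf 1,\zeta\rangle=\langle\mathbf 1,\xi\rangle$ and
$$
\tfrac12\langle\zeta,A\zeta\rangle=\tfrac12\langle\xi,A\xi\rangle\pm\tfrac12\|a\|^2+\tfrac18\langle a,Aa\rangle .
$$

If $\omega\le1/2$, then $\zeta=\xi-a/2=(\xi+K\xi)/2$ satisfies $\operatorname{osc}\zeta\le1/2$ and $\|A\zeta\|\le\|a\|$. Since $-\frac12+\frac18+0.138+0.161<0$, inequality (3) yields
$$
F_t(z+\xi-a/2)+\lambda\le D. \tag{4}
$$
If $\omega\le1/4$, then $\zeta=\xi+a/2$ satisfies $\operatorname{osc}\zeta\le1/2$ and $\|A\zeta\|\le\frac32\|a\|$. Since $\frac12-\frac94(0.138)-0.161>0$,
$$
F_t(z+\xi+a/2)-\lambda\ge D. \tag{5}
$$

*Step 3: Poisson sums.* With $\nu$ ranging over probability vectors, define
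$$
\Lambda_t^+(x)=\min_\nu F_t(x-\log\nu),\qquad\Lambda_t^-(x)=\max_\nu F_t(x+\log\nu).
$$
The minimum is attained at a positive $\nu$, because the objective diverges at the boundary. The maximum is attained on the closed simplex. In that case we discard the coordinates with $\nu_j=0$ and apply Steps 1 and 2 to the others.

At either optimizer, with $z=x\mp\log\nu$, the first-order condition is $w(z)=\nu$. At the point $x+\xi$, use the candidate $\nu_j'=\nu_je^{a_j/2-\lambda}$. Then (4) gives $\Lambda_t^+(x+\xi)\le D$, and (5) gives $\Lambda_t^-(x+\xi)\ge D$.

The derivatives $\partial_tF_t$ and $\nabla F_t$ are uniformly bounded, so $\Lambda^\pm$ are Lipschitz in $(t,x)$. Wherever $\partial_t\Lambda_t^\pm(x)$ exists, it equals $\partial_tF_t(z)$, because the objective with $\nu$ held fixed touches $\Lambda^\pm$ from one side. Thus, for every $x$ and almost every $t$,
$$
\begin{aligned}
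\mathbb E\Lambda_t^+(x+\xi)-\Lambda_t^+(x)&\le\partial_t\Lambda_t^+(x)&&\text{if }\omega\le1/2,\\
\mathbb E\Lambda_t^-(x+\xi)-\Lambda_t^-(x)&\ge\partial_t\Lambda_t^-(x)&&\text{if }\omega\le1/4.
\end{aligned}
$$

Let $N(\cdot)$ be an independent Poisson process of rate one, and write $N=N(n)$. The sums $V_j$ take countably many values, so one exceptional null set of times serves for all of them. Termwise differentiation of the Poisson series shows that $t\mapsto\mathbb E\Lambda_t^+(x+V_{N(n-t)})$ is nondecreasing on $[0,n]$. Its counterpart with $\Lambda^-$ is nonincreasing.

Now use $\Lambda_0^-\le\max\le\Lambda_0^+$ and $\max\le\ell\le\max+\log d$, and take $\nu$ uniform at $t=n$. This gives
$$
\begin{aligned}
\mathbb E\max(x+V_N)&\le\Lambda_n^+(x)\le\mathbb E\max(x+G_n)+2\log d&&\text{if }\omega\le1/2,\\
\mathbb E\max(x+V_N)&\ge\Lambda_n^-(x)\ge\mathbb E\max(x+G_n)-\log d&&\text{if }\omega\le1/4.
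\end{aligned}
$$
After rescaling, both errors are $4\omega\log d$ for arbitrary $\omega$.

*Step 4: fixed sample size.* Subtracting its midrange from every coordinate of $\xi_i$ places them in $[-\omega/2,\omega/2]$. After recentering, this common shift leaves the expected maximum unchanged. Hoeffding's lemma therefore gives
$$
\mathbb E\max V_j\le\omega\sqrt{j(\log d)/2}.
$$
By Jensen's inequality, $f(j)=\mathbb E\max(x+V_j)$ is nondecreasing. For $i<j$ we have $\mathbb E(V_i\mid V_j)=(i/j)V_j$, and hence
$$
f(i)\ge\mathbb E\max\Big(x+\frac ijV_j\Big)\ge f(j)-\frac{j-i}{j}\,\mathbb E\max V_j .
$$
It follows that $|f(N)-f(n)|\le|N-n|\,\omega\sqrt{(\log d)/(2n)}$. The expectation of this bound is at most $\omega\sqrt{(\log d)/2}\le\omega\log d$. ∎

### A.2 Parameter estimation

Write $\delta=1/s$, $W_e=Z_e-\mu_e$ and $\sigma_e^2=\operatorname{var}W_e$. Since $p(1-p)$ is 1-Lipschitz on $[0,1]$,
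$$
|\sigma_e^2-1|\le\delta|\mu_e|. \tag{6}
$$
Consequently, $\sqrt{2\sigma_e^2L}+\frac23\delta L\le\tau+|\mu_e|/2$. By Bernstein's inequality, the event
$$
\mathcal E_1=\{|W_e|\le\tau+|\mu_e|/2\ \text{ for all }e\}
$$
fails with probability at most $4Se^{-L}=\beta/4$. The same inequality and (2) give $\bar F_J(\tau)\le Se^{-L}\le\alpha-\beta$. Hence, for all data and all $J$,
$$
\hat c(J)\le\hat c_1(J)\le\tau. \tag{7}
$$

**Lemma 2.** *There is an event $\mathcal E_2$ of probability at least $1-\beta/2$ on which the following holds. For every nonempty configuration $J$ with $\mu_e\le0$ on $J$, the function $\bar F_J$ is defined and dominates the true tail function $c\mapsto\mathbb P(\max_JZ_e>c)$.*

*Proof.* Let $\pi_{g,q}$ be the true pattern probabilities, and let $\mathcal E_2$ be the event that $\underline\pi_{g,q}\le\pi_{g,q}$ for all $g,q$. Patterns with $\pi_{g,q}=0$ do not occur. For any other pattern, a violation means that its binomial p-value is at most $\beta\pi_{g,q}/4$. Summing over $g$ and $q$ bounds the failure probability by $\beta/2$.

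On $\mathcal E_2$ we can write $P_g=\underline\pi_g+\varepsilon_gP_g'$ for a probability measure $P_g'$. For $e\in J$ we have $\underline p_e\le p_e\le\theta_g$, and the success probability under $P'_g$ is $(p_e-\underline p_e)/\varepsilon_g\le f_e$. Filling the blanks of the artificial study from $P'_g$ produces a study with the true law $P$. A union bound given $\mathcal F$, together with stochastic monotonicity of the binomial law, proves the claim. ∎

For a nonempty configuration $J$ and a random vector $V$, let $\Psi_V(x)=\mathbb E(\max_JV_e-x)_+$. Then, for $u>0$,
$$
\mathbb P\big(\max\nolimits_JV_e\ge x\big)\le\frac{\Psi_V(x-u)-\Psi_V(x)}{u}\le\mathbb P\big(\max\nolimits_JV_e>x-u\big). \tag{8}
$$
Let $\hat\Psi$ be the conditional version for $\hat W$, and let $G'\sim\mathcal N(0,\operatorname{cov}W)$.

**Lemma 3.** *Fix $J$, $x$ and $u\ge L$. Then $|\Psi_W(x)-\Psi_{G'}(x)|\le20\delta L$. With probability at least $1-2e^{-u}$,*
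$$
|\hat\Psi(x)-\Psi_{G'}(x)|\le20\delta L+3\delta u+\delta\max\nolimits_J|W_e| .
$$

*Proof.* Append a zero coordinate to $(W_e)_{e\in J}$ and write the result as $\sum_i\xi_i$, with one summand per subject. Its dimension $d$ satisfies $\log d\le L$, and $\|\xi_i\|_\infty\le\delta$. Let $y$ equal $-x$ on $J$ and zero in the extra coordinate. Then $\Psi_W(x)=\mathbb E\max(y+\sum_i\xi_i)$.

Apply Lemma 1 with $\omega=2\delta$ to each group in turn, conditionally on the other. This proves the first claim. The vectors $\chi_i\xi_i$ have the same covariances and bounds. Therefore
$$
\Gamma=\mathbb E^*\max\Big(y+\sum_i\chi_i\xi_i\Big)
\quad\text{satisfies}\quad|\mathbb E\Gamma-\Psi_{G'}(x)|\le20\delta L .
$$

We use the following concentration inequality (Maurer, 2006; Boucheron et al., 2013, Theorems 6.7 and 6.9). For a function $\Gamma$ of independent variables $\xi_i$, put $\Delta_i=\Gamma-\inf_{\xi_i}\Gamma$. If $\Delta_i\le\delta$ and $\sum_i\Delta_i^2\le v$, then
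$$
\mathbb P(|\Gamma-\mathbb E\Gamma|>t)\le2\exp\{-t^2/(2v+2\delta t/3)\}.
$$

Let $j^*$ be a maximizing coordinate in the definition of $\Gamma$, and put $d_i=\mathbb E^*(\chi_i\xi_{ij^*})$. Deleting summand $i$ lowers $\Gamma$ by at most $d_i$. By Jensen's inequality, inserting any other value of $\xi_i$ cannot lower it further. Thus $0\le\Delta_i\le d_i\le\delta$. Moreover,
$$
\sum_id_i^2\le\mathbb E^*\max_j\sum_id_i\chi_i\xi_{ij}\le\delta\Big(2L\sum_id_i^2\Big)^{1/2}.
$$
We may therefore take $v=2\delta^2L$, which gives $\mathbb P(|\Gamma-\mathbb E\Gamma|>3\delta u)\le2e^{-u}$.

Finally, $\hat W_e=\sum_i\chi_i\xi_{ie}-\bar\chi_gW_e$, where $\bar\chi_g$ is the mean sign in group $g$. Since $\mathbb E^*|\bar\chi_g|\le n_g^{-1/2}\le\delta/2$, we obtain $|\hat\Psi(x)-\Gamma|\le\delta\max_J|W_e|$. ∎

### A.3 Statistical inference

For nonempty $J$, the variable $\max_JG_e$ has no atoms and is a 1-Lipschitz function of a standard normal vector. The Gaussian isoperimetric inequality gives
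$$
\mathbb P\big(\max\nolimits_JG_e>c(J)+u\big)\le1-\Phi(z_\alpha+u),\qquad u\ge0. \tag{9}
$$
In particular, $c(J)$ is unique and is therefore continuous in $R$, even at singular matrices.

**Proof of Theorem 1(a).** For each model with $-2\tau\le\min_g\mu_{m,g}\le0$, choose an endpoint attaining the minimum. These endpoints form a deterministic configuration $J^*$.

On $\mathcal E_1$, these models have $Z_m\ge-4\tau$, so $J^*\subset\mathcal N_0$. Every other true hypothesis has $Z_m<0$ and is retained. If in addition $\max_{J^*}Z_e\le\hat c(J^*)$, induction gives $J^*\subset\mathcal N_i$ for all $i$. Then $\hat c\ge\hat c(J^*)$, and no true hypothesis is rejected. Hence
$$
\mathrm{FWER}_P\le\mathbb P(\mathcal E_1^c)+\mathbb P\big(\mathcal E_1,\ \max\nolimits_{J^*}Z_e>\hat c(J^*)\big). \tag{10}
$$

We may assume that $J^*\ne\emptyset$. Let
$$
x^*=\min\big\{x:\mathbb P(\max\nolimits_{J^*}Z_e>x)\le\alpha-\beta\big\}.
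$$
By Lemma 2, $\hat c_1(J^*)\ge x^*$ on $\mathcal E_2$.

For the bootstrap bound we may assume that $h<\alpha$. Then $\delta L=h^2/100<1/400$ and $L>4$, so $\tau\le L$ and $\beta<h/10$. On $\mathcal E_1$ we have $\max_{J^*}|W_e|\le2L$.

Apply Lemma 3 with $u=L$ at the points $x^*$ and $x^*-h$. Let $\mathcal E_3$ be the event that both conclusions hold. It fails with probability at most $4e^{-L}\le\beta/4$. On $\mathcal E_1\cap\mathcal E_3$, at both points,
$$
|\hat\Psi-\Psi_W|\le45\delta L=0.45h^2 .
$$
Since $W_e\ge Z_e$ on $J^*$, inequality (8) yields
$$
\mathbb P^*\big(\max\nolimits_{J^*}\hat W_e>x^*-h\big)\ge\mathbb P\big(\max\nolimits_{J^*}W_e\ge x^*\big)-0.9h\ge\alpha-\beta-0.9h>\alpha-h .
$$
Thus $\hat c_2(J^*)\ge x^*$. Altogether,
$$
\mathrm{FWER}_P\le\frac\beta4+\frac\beta2+\frac\beta4+(\alpha-\beta)=\alpha .
$$
The proof also applies when $\hat c_2$ is omitted. ∎

Inequality (10) also justifies the Gaussian variant in Section 3. For fixed $S$ and any sequence of distributions, pass to a subsequence on which $J^*$ is constant and its correlation matrix converges. If $J^*$ is nonempty, (6) and the central limit theorem give $\mathbb P(\max_{J^*}W_e>c_{\hat R}(J^*))\to\alpha$.

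**Proof of Theorem 1(b).** By (7), an endpoint in $\mathcal N_1$ has $-4\tau\le Z_e\le\tau$, and the other endpoint of its model has score at least $-4\tau$. It follows that
$$
\mathcal N_1\subset B\quad\text{and}\quad\hat c\le\hat c^{(2)}\le\max_{J\subset B}\hat c(J)\qquad\text{on }\mathcal E_1. \tag{11}
$$
This settles the bound on $\hat c$ if $B$ is empty. Otherwise, since $\hat c_2(J)$ increases with $J$, it suffices to consider the $2^k$ maximal configurations in $B$.

The assumption on $r$ implies $h\le10r<\alpha$ and $\tau\le2\sqrt L\le L$. By (6), the endpoints in $B$ are nondegenerate and satisfy $|\sigma_e-1|\le10\delta\tau$. Taking $G'_e=\sigma_eG_e$ gives
$$
|\Psi_{G'}-\Psi_G|\le10\delta\tau\sqrt{2L}\le29\delta L .
$$
Also, $\max_B|W_e|\le6\tau$ on $\mathcal E_1$.

For each maximal $J$, put $x_J=c(J)+z_{\alpha-130r}-z_\alpha$. Apply Lemma 3 with $u=L+k$ at $x_J$ and $x_J+r$. The total failure probability is at most $4\cdot2^ke^{-L-k}\le\beta/4$. Outside this event and on $\mathcal E_1$, we have $|\hat\Psi-\Psi_G|\le60r^2$ at all these points. By (8) and (9),
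$$
\mathbb P^*\big(\max\nolimits_J\hat W_e>x_J+r\big)\le\mathbb P\big(\max\nolimits_JG_e>x_J\big)+120r\le\alpha-10r\le\alpha-h .
$$
Therefore
$$
\hat c\le c^*+z_{\alpha-130r}-z_\alpha+11r .
$$
Since $130r\le\alpha/2$, the excess is at most a constant depending on $\alpha$ times $r$.

For the Wald statistics, the sample version of (6) gives $T_e\le Z_e(1-\delta Z_e)^{-1/2}\le Z_e+\delta\tau^2$ when $0\le Z_e\le\tau$. If $Z_e<0$, then $T_e<0$. Every retained hypothesis thus has $T_m\le\hat c+4r^2$. Enlarging $C_\alpha$ completes the proof. ∎

**Proof of Theorem 1(c).** Consider any sequence of distributions. By (11), it suffices to bound $\hat c_1(J)$ for each of the finitely many nonempty configurations $J\subset B$. We may assume that $\underline p_e\le\theta_g$ on $J$, since otherwise $\hat c_1(J)=0$.

For a pattern observed $j$ times, Chebyshev's inequality gives
$$
j/n_g-2(n_g\beta)^{-1/2}\le\underline\pi_{g,q}\le j/n_g .
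$$
As $n_g\beta\to\infty$ and $S$ is fixed, $\varepsilon_g\to0$. Given the data, $(\tilde Z_e)_{e\in J}$ is thus a sum of independent, uniformly small vectors. Its mean is nonpositive, and by (6) its covariance matrix is $R_J+o_{\mathbb P}(1)$.

Put $\bar Z_e=\mathbb E^*(\tilde Z_e\mid\mathcal F)$. Then $\mathbb E^*(\tilde Z_e-\bar Z_e)^2\le n_g\varepsilon_g/(4s_g^2)\to0$. For fixed $\eta>0$, two applications of Chebyshev's inequality give
$$
\begin{aligned}
\bar F_J(c(J)+3\eta)&\le\mathbb P^*\big(\max\nolimits_J\bar Z_e>c(J)+2\eta\big)+o(1)\\
&\le\mathbb P^*\big(\max\nolimits_J\tilde Z_e>c(J)+\eta\big)+o(1).
\end{aligned}
$$
Apply the central limit theorem along subsequences on which $R_J$ converges. By (9), the right side is at most $1-\Phi(z_\alpha+\eta)+o_{\mathbb P}(1)$. This is below $\alpha-\beta$ with probability tending to one, and then $\hat c_1(J)\le c(J)+3\eta$. ∎

### A.4 Least favorable parameter configurations

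**Proof of Theorem 2(a).** Fix a nonempty configuration $J\subset B_0$ and $a>0$. For each $(m,g)\in J$ with $p_{m,1-g}=\theta_{1-g}$, modify the law in group $1-g$ as follows. Move mass $as_{1-g}/n_{1-g}$ from the zero pattern to the pattern with a single one in position $m$. This sets $\mu_{m,1-g}=a$ and changes no other mean. For large $n$ it defines a distribution $P_n$.

The $\chi^2$-divergence per subject in group $g$ is $O(1/n_g)$. The likelihood ratio of the whole sample therefore has a bounded second moment under $P$. By the Cauchy–Schwarz inequality, the assumed rejection property also holds with $P_n$-probability tending to one.

Under $P_n$, all models represented in $J$ satisfy their null hypotheses. Uniform validity and the central limit theorem give
$$
\alpha\ge\mathbb P\big(\max\nolimits_JG_e>c\big)-S\,\Phi(c-a).
$$
Letting $a\to\infty$ shows that $c\ge c(J)$. ∎

**Proof of Theorem 2(b).** As in the lower bounds of Su (2026), we use coordinates that differ only on rare subjects. Label the groups so that $s=s_1$. In group 0, let all models agree, with a fixed success probability in $(\theta_0,1)$.

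Put $\lambda=\gamma/10$, $\nu=e^{-5}$ and $\epsilon=\lambda s/n_1$. A subject in group 1 is *special* with probability $\epsilon$. On a special subject, the models succeed independently with probability $\nu$. On any other subject they all agree and succeed with probability $(\theta_1-\epsilon\nu)/(1-\epsilon)$. Thus $p_{m,1}=\theta_1$, and eventually $B=\{(m,1):m\le S\}$ and $k=0$.

The common correlation in group 1 is $1-\lambda\nu(1-\nu)/s$. The maximum of $S$ independent standard normal variables, divided by $\sqrt{2\log S}$, tends to one in probability. Hence
$$
c^*\to z_\alpha+\sqrt{2\gamma\lambda\nu(1-\nu)}<z_\alpha+0.37\lambda .
$$

With probability tending to one, there are at most $1.5\lambda s$ special subjects. Since $S\nu^{1.5\lambda s}\to\infty$, with probability tending to one some model is correct on all of them. The largest success count then coincides with a $\mathrm{Bin}(n_1,\theta_1+\epsilon(1-\nu))$ variable. Therefore $\max_mT_m$ converges in law to $\mathcal N(\lambda(1-\nu),1)$. The claim follows from $\gamma/20=0.5\lambda$ and $1-\nu>0.37+0.5$. ∎

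**Proof of Theorem 3(a).** A model with $p_{m,g}<\theta_g$ for some $g$ is retained with probability tending to one. It remains to treat the models represented in $B_0$, and we may assume that $B_0\ne\emptyset$.

Among the maximal configurations in $B_0$, let $J_0$ minimize $c(J)$. With probability tending to one, $\hat J\cap B_0$ is one of these configurations. Monotonicity in $J$ and continuity in $R$ give
$$
c_{\hat R}(\hat J)\ge c(J_0)-o_{\mathbb P}(1).
$$
Each model represented in $B_0$ satisfies $T_m\le\max_{J_0}T_e$. This maximum converges in law to $\max_{J_0}G_e$, which exceeds $c(J_0)$ with probability $\alpha$. ∎

**Proof of Theorem 3(b).** The WZB test selects $(m,1)$ when $\kappa_nZ_{m,1}<Z_{m,0}$, where
$$
\kappa_n=\frac{s_1/n_1}{s_0/n_0}\to\kappa=\Big(\frac{\theta_1(1-\theta_1)(1-\varrho)}{\theta_0(1-\theta_0)\varrho}\Big)^{1/2}.
$$
Exchanging the groups if necessary, assume that $\kappa\le1$. It suffices to take $S=2$, since duplicating a model changes none of the limits.

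Let $\mu_{1,1}=0$, $\mu_{2,1}=a>0$ and $\mu_{2,0}=0$, and fix $p_{1,0}\in(\theta_0,1)$. In each group let the two success events be nested, as they are for two cut points of one biomarker. Both hypotheses are true. For independent standard normal $X$ and $Y$,
$$
(T_{1,1},T_{2,1},T_{2,0})\Rightarrow(X,X+a,Y),\qquad T_{1,0}\to\infty .
$$
The critical value converges jointly with these statistics. Its limit $c$ equals $c_1=z_\alpha$ if $\kappa(X+a)<Y$, and $c_2=\Phi^{-1}(\sqrt{1-\alpha})>c_1$ otherwise. The FWER therefore tends to the probability of
$$
E=\{\max(X,\min(X+a,Y))>c\}.
$$

Compare this with $E_0=\{\max(X,Y)>c_2\}$, which has probability $\alpha$. On $E_0\setminus E$ we have $X+a\le c\le c_2<Y$. This forces $c=c_1$, and so $X\le c_1-a$. Conversely, with $c'=(c_1+c_2)/2$,
$$
E\setminus E_0\supset\{c_1<X+a\le c'<Y\le c_2\}.
$$
Hence
$$
\mathbb P(E)-\alpha\ge[\Phi(c'-a)-\Phi(c_1-a)]\,[\Phi(c_2)-\Phi(c')]-\Phi(c_1-a).
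$$
This is positive for large $a$, because $\Phi(c_1-a)/\Phi(c'-a)\to0$. ∎

**Proof of Theorem 3(c).** In group 0, let all models agree, with $\mu_{m,0}=a$. In group 1, let them share one Bernoulli$(\theta_1)$ outcome with probability $\rho$, and otherwise have independent Bernoulli$(\theta_1)$ outcomes. All hypotheses are true.

The limiting statistics are $Y+a$ in group 0 and $X_m=\sqrt\rho\,X+\sqrt{1-\rho}\,X'_m$ in group 1, with independent standard normal $X,X'_1,\dots,X'_S,Y$. Consider the event
$$
\max_mX_m>z_\alpha,\qquad z_\alpha<Y+a<\kappa\min_mX_m .
$$
On it, specificity is selected for every model, the limiting critical value is $z_\alpha$, and a false rejection occurs. Its probability is therefore a lower bound for $a(S,\varrho)$.

Let $\varrho\to0$, so that $\kappa\to\infty$, and then let $a\to\infty$. The probability tends to
$$
\mathbb P\Big(\max_mX_m>z_\alpha,\ \min_mX_m>0\Big).
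$$
Finally, take $1-\rho=z_\alpha^2/(8\log S)$ and let $S\to\infty$. Then $\max_mX_m\to X+z_\alpha/2$ and $\min_mX_m\to X-z_\alpha/2$ in probability. The lower bound converges to $\mathbb P(X>z_\alpha/2)=1-\Phi(z_\alpha/2)$. ∎
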